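# Envelopes of holomorphy of smoothly bounded domains can have infinitely many sheets and infinite volume

Claude

*Autonomous unpublished manuscript*

**Abstract.** Stensønes asked whether the envelope of holomorphy of a smoothly bounded domain in $\mathbb C^n$ must be finitely sheeted, and whether it must have finite volume. We answer both questions negatively. For $n\ge3$ we construct a smoothly embedded ball whose envelope has infinitely many sheets over one point. For $n\ge 11$ we construct a bounded domain with real-analytic boundary whose envelope has infinite volume.

## 1. Introduction

The envelope of holomorphy of a domain $D\subset\mathbb C^n$ is a Stein Riemann domain $\pi:\widetilde D\to\mathbb C^n$. Smoothness of the boundary controls it locally: by the schlichtness lemma of Trépreau and Stensønes, a smooth boundary point has arbitrarily small neighbourhoods $U$ such that $D\cap U$ has a one-sheeted envelope (see [LS]). Lárusson and Shafikov [LS] proved a global version for domains adapted to a quasiholomorphic foliation. The basic global question for general smooth domains appears in the 1995 problem list [PL, Problem 3.3.1].

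> **Problem (Stensønes).** Let $D\subset\mathbb C^n$ be bounded with smooth boundary. (A) Is $\widetilde D$ finitely sheeted? (B) Does $\widetilde D$ have finite volume?

Jupiter [Ju, Problem 1.1] restates (A), and Hazra and Porten [HP] describe it as a long-standing open problem. The closest known results are the following.

- Without boundary regularity, infinitely sheeted envelopes are classical (see [Ju]). Fornæss and Zame [FZ] realized arbitrary coverings of domains of holomorphy as envelopes.
- Hazra and Porten [HP] constructed truncated tubes in $\mathbb C^2$, over smoothly bounded bases, with arbitrarily many sheets. The base of their infinitely sheeted example is an infinite spiral, whose boundary is not smooth.
- Jöricke [Jö] described the sheets in terms of analytic discs. Jupiter [Ju] proved that an envelope in $\mathbb C^2$ is schlicht if it is schlicht over $D$.

To my knowledge, neither part of the problem had been decided in any dimension $n\geq2$. We prove the following.

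**Theorem A.** *For every $n\ge3$ there is a bounded domain $D\subset\mathbb C^n$ with $C^\infty$ boundary such that $\overline D$ is diffeomorphic to the closed ball and $\widetilde D$ has infinitely many points over the origin.*

**Theorem B.** *For every $n\ge11$ there is a bounded domain $D\subset\mathbb C^n$ with nonsingular real-analytic boundary such that $\widetilde D$ has infinitely many points over the origin and has infinite volume.*

Volume is taken with respect to the pull-back of Lebesgue measure. We do not decide (A) for $n=2$, or (B) for $2\le n\le10$.

**Method.** We use a path of analytic curves $C_s$, $s>0$, with boundaries in $D$, infinitely many of which pass through the origin. As $s\to0$, their boundaries approach a set along which the conormal of $\partial D$ winds so that the curves cannot be pushed inward. A plurisubharmonic barrier then confines the envelope to a very thin neighbourhood of the curves. There we cut and reglue, obtaining a Stein Riemann domain that contains $D$ and separates the passages through the origin.

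In Theorem A the returns to the origin come from a flat oscillating function. In Theorem B they come from a real-analytic Anosov flow, which produces at least $r^{-\beta}$ sheets of radius $r$ for some $\beta>0$. A power map converts this into infinite volume.

The winding conormal is modelled on stationary discs [Le]. The use of a hyperbolic toral automorphism over a strip recalls [CL].

## 2. Tools

Auxiliary Riemann domains may be disconnected. We regard $D$ as a subset of $\widetilde D$ and write $d$ for the boundary distance on $\widetilde D$. "Psh" means plurisubharmonic. We use these standard facts [JP].

- The function $-\log d$ is psh on $\widetilde D$.
- Holomorphic maps from $D$ to a Stein manifold extend to $\widetilde D$.
- (Oka, Docquier–Grauert.) A Riemann domain over $\mathbb C^n$ is Stein if $\mathbb C^n$ is covered by open sets with Stein preimages.

Also, a continuous section of a Riemann domain over a compact set extends to a neighbourhood of that set.

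**Lemma 1 (continuity principle).** *Let $D$ be bounded. Let $R\subset\mathbb C$ be a bounded domain, let $R^*$ be $\overline R$ minus finitely many boundary points, and put $bR=R^*\cap\partial R$. Let $f_s:R^*\to\mathbb C^n$, $s_1\le s\le s_0$, be continuous maps, holomorphic on $R$, that depend continuously on $s$ in the supremum norm.*

*Suppose that $f$, restricted to $(\{s_0\}\times R^*)\cup([s_1,s_0]\times bR)$, has a continuous lift to $\widetilde D$ with relatively compact image. Then this extends to a continuous lift $\tilde f$ of $f$, and $\inf_{R^*}d\circ\tilde f_s=\inf_{bR}d\circ\tilde f_s$ for every $s$.*

*Proof.* Let $d\ge d_0>0$ on the given lift. Suppose $f_s$ has a lift with the given boundary values and with $\inf d\circ \tilde f_s>0$. The subharmonic function $-\log d\circ\tilde f_s$ is bounded above. The maximum principle with finitely many exceptional points gives the stated equality, so $d\circ\tilde f_s\ge d_0$.

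We can therefore lift $f_{s'}$ inside the balls of radius $d_0$ about the points $\tilde f_s(\lambda)$, as long as $\sup|f_{s'}-f_s|<d_0/2$. These lifts satisfy $d\ge d_0/2$. They have the given boundary values by uniqueness of path lifting. Finitely many such steps lead from $s_0$ to $s_1$. ∎

### Separating sheets

Let $\eta$ be the first coordinate of $\mathbb C^n$, and let $0<4r_0<r_1$. We call $\{r_0<|\eta|<r_1\}\subset\mathbb C^n$ the *ring*. Its *inner part* is the part where $|\eta|<2r_0$, and its *outer part* is the part where $|\eta|>r_1/2$. Suppose we are given:

- a pseudoconvex open set $X_0\subset\{|\eta|>r_0\}$;
- a union $W$ of components of $X_0\cap\{|\eta|<r_1\}$;
- a Stein Riemann domain $\Pi:W'\to\{|\eta|<r_1\}$.

Assume:

**(G1)** Every point of $W'$ over the inner part is mapped into $W$.

**(G2)** Every point of $W$ in the outer part has exactly one preimage in $W'$.

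An *admissible disc* is a continuous section $\alpha:\{\eta\in\mathbb C:|\eta|<r_1\}\to W'$ of $\eta\circ\Pi$ such that $\Pi\alpha(\eta)\in W$ for $|\eta|>r_0$.

**Proposition 2.** *Let $\Gamma\subset\mathbb C^n$ be compact. Suppose that $\Gamma\cap\{|\eta|\ge r_1\}\subset X_0$ and that $\Gamma\cap\{|\eta|<r_1\}$ is the projection of an admissible disc. Then there is an open set*
$$G\supset\Gamma\cup(X_0\cap\{|\eta|>r_1\})$$
*with the following property. If $D\subset G$ is a domain and $\alpha,\alpha'$ are admissible discs with $\alpha(0)\ne\alpha'(0)$, then any continuous lifts of $\Pi\alpha$ and $\Pi\alpha'$ to $\widetilde D$ differ at $\eta=0$.*

*Proof.* Put
$$X_1=\{a\in W':|\eta(\Pi a)|<2r_0\text{ or }\Pi a\in W\},\qquad X_2=X_0\setminus(W\cap\{|\eta|\le r_1/2\}).$$
By (G2), we can glue $X_1$ to $X_2$ along $W\cap\{|\eta|>r_1/2\}$ using $\Pi$. Call the result $X$.

Over $\{|\eta|>r_1/2\}$, the space $X$ coincides with $X_0$. Over $\{|\eta|<r_1\}$, it is the disjoint union of $X_1$ and the components of $X_0\cap\{|\eta|<r_1\}$ not in $W$. So $X$ is Hausdorff and is a Riemann domain.

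Over $\{|\eta|<2r_0\}$, the set $X_1$ coincides with $W'$. Over the ring it equals the Stein set $\Pi^{-1}(W)$, by (G1). Hence $X$ is Stein over each of $\{|\eta|<2r_0\}$, the ring, and $\{|\eta|>r_1/2\}$. Therefore $X$ is Stein.

Admissible discs lie in $X_1$. Thus $X$ has a section over $\Gamma$, and so over a neighbourhood of $\Gamma$. It also has a section over $X_0\cap\{|\eta|>r_1\}$. The two agree because $X$ is one-sheeted there, and we let $G$ be the union of their domains.

For $D\subset G$, the section extends to a holomorphic map $\iota:\widetilde D\to X$ commuting with the projections. If $\beta$ is a lift of $\Pi\alpha$ to $\widetilde D$, then $\iota\beta=\alpha$ for $|\eta|>r_1/2$, and hence everywhere. So $\beta(0)$ determines $\alpha(0)$. ∎

## 3. Proof of Theorem A

We first take $n=3$, with coordinates $(\eta,y,z)$. For $\eta\ne0$ put $u=y/\eta$.

### 3.1. The barrier

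For $j=0,1,2,3$ let $P_j(\eta)=1+\frac14(i^j\eta^{-1}+i^{-j}\eta)$. On the unit circle, $P_j$ is real and lies in $[\frac12,\frac32]$. Define the psh function
$$Q(\eta,w)=\max_j\operatorname{Re}\big(P_j(\eta)\eta^3w\big).$$
For $|\eta|<2$ it is Lipschitz in $w$, with some constant $C_0$. With $r_1=1/20$ we have
$$Q(\eta,w)\asymp|\eta|^2|w|\qquad(|\eta|\le r_1).\tag{3.1}$$

Let $Z$ be a smooth function on $\mathbb C$, flat at $0$, such that
$$Z(u)=e^{-1/u}(e^{i/u}-1)\qquad(|\arg u|\le\pi/16).$$
To obtain one, multiply this expression by a cutoff in $\arg u$ supported in $|\arg u|<\pi/8$. Fix $\delta\le1/20$ so small that
$$C_0|Z(u)|+2e^{-3/|u|}\le\tfrac12|u|^4\qquad(0<|u|<\delta).\tag{3.2}$$

We shall choose small constants $\kappa$, $r_0$, $\varepsilon$, in this order. Put
$$\varphi(x)=\varepsilon\exp\Big(-\frac3x-\frac1{\delta/2-x}\Big)\quad(0<x<\delta/2),$$
and $\varphi=0$ elsewhere on $\mathbb R$. For small $\varepsilon$, the function $\psi(u)=(\operatorname{Im}u)^2-\varphi(\operatorname{Re}u)$ is subharmonic. Let $U=\{\psi<0\}$. Then $\overline U\setminus\{0\}\subset\{|u|<\delta,\ |\arg u|<\pi/32\}$.

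On $\{r_0<|\eta|<2,\ |u|<\delta\}$ define
$$\Psi_1=Q(\eta,z)+2(\operatorname{Im}u)^2-\operatorname{Re}u^4,\qquad \Psi_2=Q(\eta,z-Z(u))+\psi(u).$$
Let $\Psi=\max(\Psi_1,\Psi_2)$ where $|\arg u|<\pi/16$, and $\Psi=\Psi_1$ elsewhere. By (3.2),
$$\Psi_1\ge\Psi_2\ \text{ if }\pi/32\le|\arg u|\le\pi/16,\qquad \Psi_1\le\Psi_2\ \text{ if }u\in U.$$
So $\Psi$ is psh off $\{u=0\}$. It is continuous across that hypersurface, and hence psh everywhere. Put $X_0=\{\Psi<0\}$.

In the ring we have $Q\ge0$. There a point of $X_0$ has $u\ne0$, and it has $u\in U$ if $|\arg u|<\pi/16$. Therefore
$$W=\{r_0<|\eta|<r_1,\ u\in U,\ \Psi_2<0\}$$
is open and closed in $X_0\cap\{|\eta|<r_1\}$.

### 3.2. The inner piece

For $0<x<\delta$ put $m(x)=x^{-2}e^{-1/x}$. Then
$$Z'(x)=m(x)\big((1-i)e^{i/x}-1\big),\qquad |Z'(x)|\asymp m(x),\qquad \varphi+|\varphi'|\lesssim\varepsilon m^2 .$$
On the disc $B_x=\{|t-x|<cx^2\}$ we have $|Z''|\lesssim m(x)/x^2$ and $m(\operatorname{Re}t)\asymp m(x)$. Fix $c$ so small that $|Z'-Z'(x)|\le\frac12|Z'(x)|$ on $B_x$. Then $Z$ is injective on $B_x$ and scales distances by a factor $\asymp m(x)$. The image of any disc in $B_x$ with centre $t$ and radius $r$ contains the disc with centre $Z(t)$ and radius $r|Z'(x)|/2$.

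On $\{(\eta,y,t):|\eta|<r_1,\ y\in\mathbb C,\ t\in U\}$ define
$$\Psi'=\kappa|Z'(t)(y-\eta t)|+\psi(t),\qquad W'=\{\Psi'<0\},\qquad \Pi(\eta,y,t)=(\eta,y,Z(t)).$$
For small $\varepsilon$, every $t\in U$ lies in $B_{\operatorname{Re}t}$, so $Z'\ne0$ on $U$. Thus $W'$ is a Stein Riemann domain.

We check (G1) and (G2). Consider two cases, in which the constants may depend on $\kappa$ and $r_0$.

- A point of $W'$ over the ring satisfies $|\operatorname{Im}t|\lesssim\sqrt\varepsilon\, m(\operatorname{Re}t)$ and $|u-t|\lesssim\varepsilon m(\operatorname{Re}t)$.
- A point of $W$ satisfies $|\operatorname{Im}u|\lesssim\sqrt\varepsilon\,m(\operatorname{Re}u)$ and, by (3.1), $|z-Z(u)|\lesssim\varepsilon m(\operatorname{Re}u)^2$. So $z=Z(t)$ for some $t$ with $|t-u|\lesssim\varepsilon m(\operatorname{Re}u)$.

In both cases put $x=\operatorname{Re}u$. For small $\varepsilon$, the points $t$ and $u$ lie in the disc of radius $\varepsilon^{1/3}m(x)$ about $x$, which is contained in $B_x$. In particular, $\Pi$ is injective over the ring. On this disc $|\nabla\psi|\lesssim\varepsilon^{1/3}m(x)$. Consequently
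$$\Psi_2-\Psi'=m(x)|u-t|\big(a_1|\eta|^2-a_2\kappa|\eta|+O(\varepsilon^{1/3})\big),$$
where $a_1,a_2$ lie between positive constants independent of $\kappa,r_0,\varepsilon$.

Choose $\kappa\ll r_1$, then $r_0\ll\kappa$, and then $\varepsilon$ small. On the inner part we get $\Psi_2\le\Psi'$, and on the outer part $\Psi'\le\Psi_2$. In the ring, $\Psi_2<0$ forces $u\in U$ and $\Psi'<0$ forces $t\in U$. This proves (G1) and (G2).

For $0<s\le s_0:=\delta/4$ consider the discs
$$f_s(\eta)=(\eta,\eta s,Z(s)),\qquad|\eta|\le1 .$$
For $|\eta|>r_0$ we have $\Psi(f_s(\eta))=-\varphi(s)<0$. For $|\eta|<r_1$ we have $f_s=\Pi\alpha_s$, where $\alpha_s(\eta)=(\eta,\eta s,s)$ is admissible. Let $\Gamma$ be the image of $f_{s_0}$, and let $G$ be given by Proposition 2.

### 3.3. The domain

Let $\chi\ge0$ be a smooth, even, convex function that vanishes exactly on $[-\delta/2,\delta/2]$. On $\{\eta\ne0\}$ write $x=\operatorname{Re}u$, and put
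$$b=\eta^3(z-Z(u)),\qquad \Theta=|b|^2+(|\eta|^2-1)^2+(\operatorname{Im}u)^2,$$
$$\rho=\operatorname{Re}b+C\Theta-\tfrac12\varphi(x)+\chi(x),\qquad D_0=\{\rho<0\}.$$
For large $C$, the set $\{\rho\le0\}$ is compact and lies in $\{\frac12<|\eta|<2,\ |u|<\delta\}$.

**We claim that $D_0\subset X_0$.** We have $P_j(\eta)=p_j+O(\big||\eta|^2-1\big|)$ with $p_j=P_j(\eta/|\eta|)\in[\frac12,\frac32]$. So on $D_0$, for large $C$,
$$\operatorname{Re}(P_jb)<p_j\big(\tfrac12\varphi-C\Theta\big)+O(\Theta)\le\varphi-3\Theta .$$
Hence $Q(\eta,z-Z(u))<\varphi-3(\operatorname{Im}u)^2$, which gives $\Psi_2<0$. It also gives
$$\Psi_1<\varphi+C_0|Z(u)|-(\operatorname{Im}u)^2-\operatorname{Re}u^4\le0,$$
by (3.2) and the inequality $(\operatorname{Im}u)^2+\operatorname{Re}u^4\ge|u|^4$. This proves the claim, so $D_0\subset G$.

Use $\eta/|\eta|$, $|\eta|^2-1$, $b$, $u$ as smooth coordinates. The inequality $\rho\le0$ reads
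$$C\Big(\big|b+\tfrac1{2C}\big|^2+(|\eta|^2-1)^2+(\operatorname{Im}u)^2\Big)\le\tfrac1{4C}+\tfrac12\varphi(x)-\chi(x).$$
The right side is positive exactly on an interval, with simple zeros at its ends. So $\overline{D_0}$ is smoothly bounded and diffeomorphic to $S^1\times\overline{B^5}$.

On $\Gamma\cap\{\eta\neq0\}$ we have $\rho=C(|\eta|^2-1)^2-\frac12\varphi(s_0)$. Thus $\Gamma\setminus D_0$ is a closed disc that meets $\partial D_0$ transversally along a circle $S^1\times\{\mathrm{pt}\}$. Attach to $D_0$ a thin 2-handle with this core, and round the corners. We obtain a smoothly bounded domain $D$ with
$$D_0\cup\Gamma\subset D\subset G.$$
The 2-handle cancels the 1-handle of $S^1\times\overline{B^5}$, because its attaching circle meets the belt sphere transversally in one point [Mi, Theorem 5.4]. So $\overline D$ is diffeomorphic to the closed ball.

For $|\eta|=1$ we have $\rho(f_s(\eta))=-\varphi(s)/2<0$. By Lemma 1, every $f_s$ with $0<s\le s_0$ lifts to $\widetilde D$. By Proposition 2, the lifted centres are pairwise distinct. But $f_s(0)=0$ whenever $s=1/(2\pi\nu)$ with $\nu\in\mathbb N$. So $\pi^{-1}(0)$ is infinite.

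For $n>3$, multiply $X_0$, $W$, $W'$ by $\mathbb C^{n-3}$, and add the squared norm of the new variables to $\Theta$. The proof is unchanged. ∎

## 4. Two lemmas on real-analytic domains

We use the following results of Cartan [Ca], Whitney [Wh] and Łojasiewicz [Ło].

- The additive Cousin problem is solvable for real-analytic functions on $\mathbb R^m$.
- A closed real-analytic submanifold of an open subset of $\mathbb R^m$ is the zero set of a real-analytic function on that open set.
- Continuous functions on $\mathbb R^m$ are uniform limits of real-analytic ones.
- If $q_0\ge0$ is real-analytic, then on each compact set $\operatorname{dist}(\cdot,q_0^{-1}(0))^p\lesssim q_0$ for some integer $p\geq1$.

**Lemma 3.** *Let $G\subset\mathbb R^m$ be open, let $K$ be a compact set disjoint from $G$, and let $H\subset G$ be connected with $H\cup K$ compact. Let $\rho$ and $q\ge0$ be real-analytic near $K$, with $q^{-1}(0)=K$, and with $\rho=0$ and $d\rho\ne0$ on $K$. Suppose that*

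1. *near $K$, the set $\{\rho+Cq<0\}$ lies in $G$ for some constant $C$;*
2. *$\rho/q\to-\infty$ as a point of $H$ tends to $K$.*

*Then there is a bounded domain $D$ with nonsingular real-analytic boundary such that $H\subset D\subset G$. Moreover, $\operatorname{dist}(\cdot,\partial D)\gtrsim|\rho|$ on $H$ near $K$.*

*Proof.* We may assume that $G$ is bounded. Solve a Cousin problem to write $\rho/q=f_1+f_2$, with $f_1$ real-analytic near $K$ and $f_2$ real-analytic on $\mathbb R^m\setminus K$. There is a continuous function $P$ on $\mathbb R^m$ with
$$f_2+P<-1\text{ on }H,\qquad f_2+P>1\text{ on }\mathbb R^m\setminus(G\cup K).$$
Indeed, a large constant works near $K$, by (1) and (2). Away from $K$ the two sets are closed and disjoint, so constants work locally. A partition of unity combines these choices.

Approximate $P$ within $1/2$ by a real-analytic function $P'$. Choose a regular value $c\in(-\frac12,\frac12)$ of $f_2+P'$. The set $\{f_2+P'<c\}$ contains $H$ and lies in $G$. Near $K$ it equals $\{\rho+(P'-f_1-c)q<0\}$, and this defining function has differential $d\rho\ne0$ on $K$. Let $D$ be the component containing $H$. On $H$ near $K$ the defining function is at most $\rho/2<0$, which gives the distance estimate. ∎

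**Lemma 4.** *Let $D\ni0$ be a bounded domain in $\mathbb C^n$ with nonsingular real-analytic boundary. Suppose that*
$$\sum_{a\in\pi^{-1}(0)}d(a)^\beta=\infty\quad\text{for some }\beta>0 .$$
*Then some bounded domain in $\mathbb C^n$ with nonsingular real-analytic boundary has an envelope of infinite volume, with infinitely many points over $0$.*

*Proof.* The group $GL_n(\mathbb C)$ is transitive on $\mathbb C^n\setminus\{0\}$. So after a generic linear change of coordinates, $\partial D$ is transverse to all coordinate subspaces. Let $\Phi(x)=(x_1^L,\dots,x_n^L)$ with $L\ge2n/\beta$. Then $\Phi$ is transverse to $\partial D$, so $D'=\Phi^{-1}(D)$ has nonsingular real-analytic boundary.

The manifold
$$X'=\{(x,a)\in\mathbb C^n\times\widetilde D:\Phi(x)=\pi(a)\}$$
is a Stein Riemann domain under projection to $x$, and it contains $D'$. The maps $D'\to D$ and $X'\to\widetilde D$ are proper and open, with a one-point fibre over $0\in D$. So $D'$ and $X'$ are connected.

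Decompose $f\in\mathcal O(D')$ under the coordinatewise action of the $L$-th roots of unity. This gives $f=\sum_{0\le\alpha_j<L}x^\alpha\, f_\alpha\circ\Phi$ with $f_\alpha\in\mathcal O(D)$. Hence $f$ extends to $X'$, and $X'$ is the envelope of $D'$.

The balls of radius $d(a)$ about the points $a\in\pi^{-1}(0)$ are pairwise disjoint. Their preimages in $X'$ have volume $\gtrsim d(a)^{2n/L}\gtrsim d(a)^\beta$. ∎

## 5. Proof of Theorem B

We construct a domain in $\mathbb C^{11}$ that satisfies the hypothesis of Lemma 4.

### 5.1. A flow

Let $\mathsf A=\begin{pmatrix}2&1\\1&1\end{pmatrix}$. It has an eigenvalue $\mu>1$ with a unit eigenvector $\mathbf e$ of irrational slope. Let
$$M=(\mathbb T^2\times\mathbb R)\big/\big((v,t+1)\sim(\mathsf Av,t)\big),\qquad \phi_t[v,t']=[v,t'+t],\qquad \gamma(s)=[s\mathbf e,0].$$
By the embedding theorems of Whitney and Grauert [Gr], we may take $M$ to be a real-analytic submanifold of $\mathbb R^6\subset\mathbb C^6$. We number the coordinates so that $\xi_1$ is nonconstant on the torus $\mathbb T^2\times\{0\}$. The curve $\gamma$ extends holomorphically to a neighbourhood of a disc $\{|s|\le s_*\}$. The generator of the flow extends to a holomorphic vector field near $M$, whose local flow we still denote by $\phi$.

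Let $\delta_M=\operatorname{dist}(\cdot,M)$. Choose $c_0$ so small that, near $\{\delta_M\le2c_0\}$, the field is holomorphic and $\delta_M^2$ is smooth and strictly psh. Then $\Omega=\{\delta_M<c_0\}$ is pseudoconvex. By Gronwall's inequality there is $C_0$ such that, for real $t$,
$$\delta_M(\phi_t\xi)\le e^{C_0|t|}\delta_M(\xi),\tag{5.1}$$
and $\phi_t\xi$ is defined whenever the right side is less than $c_0$. For $\sigma$ with small imaginary part, we put $\phi_\sigma=\phi_{i\operatorname{Im}\sigma}\circ\phi_{\operatorname{Re}\sigma}$.

Let $0<\tau\le\min(1,1/C_0)$ be so small that $\phi_{it}(M)\subset\Omega$ and $\phi_{it}(\Omega)\subset\{\delta_M<2c_0\}$ for real $|t|\le2\tau$. For $|\arg\lambda|<3\pi/8$ and $\xi\in\Omega$ put
$$\sigma(\lambda)=-\tau\log\lambda,\qquad \varpi(\lambda)=\frac{|\lambda|}{|\lambda+1|^2},\qquad \Delta(\lambda,\xi)=\delta_M(\phi_{i\tau\arg\lambda}\xi).$$
Since $\varpi\le\min(|\lambda|,|\lambda|^{-1})$, inequality (5.1) shows that
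$$\omega(\lambda,\xi)=\phi_{\tau\log|\lambda|}\big(\phi_{i\tau\arg\lambda}\xi\big)$$
is defined and bounded on $\{\Delta<c_0\varpi\}$. It is holomorphic there, because it is the flow for the complex time $-\sigma(\lambda)$.

**Lemma 5.** *For small $\tau$, the function $Y=\varpi^\tau e^{\tau(\arg\lambda)^2}\Delta^2$ is psh on $\{|\arg\lambda|<3\pi/8\}\times\Omega$.*

*Proof.* Put $v=\log\lambda$. Near a point where $\operatorname{Re}v=v_0$, use the holomorphic coordinates $v$ and $\xi'=\phi_{\tau(v-v_0)}\xi$. In these coordinates $\Delta^2=\delta_M^2(\phi_{-\tau(\operatorname{Re}v-v_0)}\xi')$. The real flow preserves $M$, so this function vanishes to second order on $\{\xi'\in M\}$. Hence, at the point considered,
$$|\partial_v\Delta^2|\lesssim\tau\Delta^2,\quad |\partial_v\bar\partial_v\Delta^2|\lesssim\tau^2\Delta^2,\quad |\partial_{\xi'}\Delta^2|\lesssim\Delta,\quad |\partial_v\bar\partial_{\xi'}\Delta^2|\lesssim\tau\Delta.$$
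The Levi form of $\Delta^2$ in $\xi'$ is bounded below by some $c>0$.

Write $Y=e^\chi\Delta^2$. Then $|\chi_v|\lesssim\tau$ and $\chi_{v\bar v}=\tau/2$. So the Levi form of $Y$ on a vector $(V,V')$, divided by $e^\chi$, is at least
$$c|V'|^2-C\tau\Delta|V||V'|+(\tau/2-C\tau^2)\Delta^2|V|^2 .$$
This is nonnegative for small $\tau$. ∎

Fix such a $\tau$, and fix an integer $k$ with $k\tau\log\mu\ge3$. For small $s>0$, let $h(s)$ be the first coordinate of $\phi_{-k\tau\log s}\gamma(s)\in M$. By (5.1), $h$ extends to a bounded holomorphic function on a region $|\operatorname{Im}s|<(\operatorname{Re}s)^{k+1}$ near $0$. By the Cauchy estimates, its derivatives are bounded by powers of $1/s$.

**Lemma 6.** *Put $s_\nu=e^{-\nu/(k\tau)}$. There are $c\in\mathbb R$ and $C>0$ such that:*

1. *for large $\nu\in\mathbb N$, the equation $h=c$ has $\gtrsim1/s_\nu$ solutions in $[s_\nu,s_\nu+s_\nu^2]$;*
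2. *$|h(s)-c|+|h'(s)|\ge s^C$ for all small $s>0$.*

*Proof.* On this interval, $\phi_{-k\tau\log s}\gamma(s)$ is within $O(s_\nu)$ of $[\mu^\nu s\mathbf e,0]$. The latter point traces a line segment in $\mathbb T^2$ of length $\mu^\nu s_\nu^2\ge1/s_\nu$. Choose $c_1<c_2$ strictly between the extreme values of $\xi_1$ on this torus. The linear flow in the direction $\mathbf e$ is minimal. So every segment of some fixed length meets both $\{\xi_1<c_1\}$ and $\{\xi_1>c_2\}$. This gives (1) for every $c\in(c_1,c_2)$.

For (2), let $|h''|\le2^{jC'}$ on $I_j=[2^{-j-1},2^{-j}]$, and put $\epsilon_j=2^{-j(C'+1)}$. Divide $I_j$ into at most $1/\epsilon_j$ intervals of length at most $\epsilon_j$. If one of them contains a point where $|h'|<\epsilon_j$, its image under $h$ has length $\lesssim2^{jC'}\epsilon_j^2$. So the set of $c$ for which some $s\in I_j$ has $|h'(s)|<\epsilon_j$ and $|h(s)-c|<\epsilon_j^2$ has measure $\lesssim2^{-j}$. By the Borel–Cantelli lemma, (2) holds for almost every $c$. ∎

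### 5.2. The curves

We use variables $\theta,\lambda\in\mathbb P^1\setminus\{-1\}$, $\xi\in\mathbb C^6$ and $s,z,w\in\mathbb C$. Put
$$\eta=\frac{\theta-1}{\theta+1},\qquad x=\Big(s,\frac{\lambda}{\lambda+1},\xi\Big)\in\mathbb C^8,\qquad y=\eta x .$$
**The ambient coordinates of $\mathbb C^{11}$ are $(\eta,y,z,w)$.** On $\{\eta\ne0\}$ the two systems of coordinates are equivalent. Let $\mathcal U\subset\mathbb C^{11}$ be the pseudoconvex open set defined by
$$\theta^4\ne1,\qquad\lambda^4\ne1,\qquad|\lambda-1|>\tfrac14,\qquad|s|<s_*,\qquad\xi\in\Omega .$$
Define the holomorphic functions
$$e_1=\frac{\lambda-s^k\theta}{(\lambda+1)(\theta+1)},\qquad e_2=z-(\xi_1-c)(s-i).$$

Let $R$ be the bounded component of $\{|\arg\lambda|<\pi/4,\ |\lambda-\sqrt2|>1\}$. It is a curvilinear triangle with a vertex at $0$. For small $s>0$, let $C_s$ be the curve parametrized by $\lambda\in\overline R\setminus\{0\}$ through
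$$\theta=\lambda/s^k,\qquad\xi=\phi_{\sigma(\lambda)}\gamma(s),\qquad e_2=w=0 .$$
Let $bC_s$ be its part with $\lambda\in\partial R$. The curve meets $\{\eta=0\}$ only at $\lambda=s^k$, in the point
$$(\eta,y,z,w)=\big(0,\,0,\,(h(s)-c)(s-i),\,0\big).\tag{5.2}$$
As $\lambda\to0$, the curve approaches the compact set
$$T_s=\{\theta=\lambda=0,\ e_2=w=0,\ \xi\in\phi_{it}(M)\text{ for some real }|t|\le\pi\tau/4\},$$
taken at the same value of $s$. Let $bT_s$ be its part with $t=\pm\pi\tau/4$. On $C_s\cup T_s$ we have $|\eta|\le1$.

All the sets $bC_s$ and $bT_s$ lie in $\widehat K=\widehat K_+\cup\widehat K_-\cup\widehat K_0$. These three subsets of $\mathcal U$ are defined by $s\in\mathbb R$ and $e_1=e_2=w=0$, together with
$$\widehat K_\pm:\quad\theta,\lambda\in e^{\pm i\pi/4}\mathbb R\cup\{\infty\},\quad\xi\in\phi_{\mp i\pi\tau/4}(M),$$
$$\widehat K_0:\quad|\lambda-\sqrt2|=1,\quad\xi=\phi_{\sigma(\lambda)}\gamma(s).$$
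Each displayed line defines a closed real-analytic submanifold of $\mathcal U\cap\{s\in\mathbb R\}$. So $\widehat K$ is the zero set of a real-analytic function $q_0\ge0$ on $\mathcal U$.

The set $K=\widehat K\cap\{s=0\}$ is compact. On $K$, the variable $\theta$ lies on one of the two extended lines; it equals $\infty$ on $K\cap\widehat K_0$. Therefore $2/5<|\eta|<5/2$ on $K$.

### 5.3. A psh function vanishing on the curves

Choose integers $\ell\ge2/\tau$ and $a$ with $4a-10\ge3\ell$. Put $m=(4a+10)k$, and let
$$b_0=(\lambda^4-s^{4k})^2\Big(\frac{\lambda^4}{(1-\lambda^4)^2}\Big)^a,\qquad b_1=s^{2k}b_0,\qquad b_2=i\lambda^2b_0 .$$
Consider the following three psh functions:
$$g_1=\sum_{j=1}^2\big|\operatorname{Im}\big(b_j\cdot(\omega-\gamma(s))\big)\big|,\qquad g_2=\Lambda Y^\ell,\qquad g_3=\Lambda'\log^+\Big|\frac{\lambda^2-1}{\lambda^2+1}\Big| .$$
The function $g_3$ is defined on all of $\mathcal U$. The function $g_2$ is defined on the part where $|\arg\lambda|<3\pi/8$, and $g_1$ where in addition $\Delta<c_0\varpi$. At each point, let $F_1$ be the maximum of those that are defined.

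We have $g_1\lesssim\varpi^{3\ell}$. So for large $\Lambda$ we get $g_2\ge g_1$ where $c_0\varpi/2\le\Delta<c_0\varpi$. Both $g_1$ and $g_2$ are $\lesssim\varpi^2$. So for large $\Lambda'$, the function $g_3$ dominates them where $5\pi/16\le|\arg\lambda|<3\pi/8$. Hence $F_1$ is psh off $\{\lambda=0,\infty\}$. It is continuous and zero on these hypersurfaces, so it is psh on $\mathcal U$.

Using the coordinate $1/\lambda$ near $\infty$, the first derivatives of $\omega$ are $O(\varpi^{-2})$. So $g_1$ and $g_2$ have bounded derivatives near $\lambda=0,\infty$, and $F_1$ is locally Lipschitz. Set
$$F=F_1+|\eta^2s^m|\,(|e_1|+|e_2|).$$

**The function $F$ vanishes on $C_s\cap\mathcal U$, on $T_s$, and on $\widehat K$.** Indeed, $g_3=0$ on these sets. At their points in the sector we have $\Delta=0$. On $C_s$ and $\widehat K_0$ we have $\omega=\gamma(s)$. At the points of $\widehat K_\pm$ in the sector, the quantities $b_1$, $b_2$, $\omega$, $\gamma(s)$ are all real.

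By Łojasiewicz's inequality, we can fix an integer $p\ge1$ such that
$$F^p\lesssim q_0\quad\text{near }K.\tag{5.3}$$

### 5.4. The barrier

Let $A$ be a large integer and put $N=2Ap$. We shall then choose small $r_1<1/4$, $\kappa$, $r_0$, $\varepsilon$, in this order. For $j=0,1,2,3$ define
$$P_j=1+\tfrac14\big(i^j(\theta^2-1)^{-N}+i^{-j}(\theta^2+1)^{-N}\big),\qquad Q=\max_j\operatorname{Re}(P_j\eta^Nw).$$
For $\theta$ on the two extended lines, $P_j$ is real and lies in $[\frac12,\frac32]$. The function $P_j\eta^N$ is holomorphic at $\eta=0$, with value $4^{-N-1}i^j$. Choose $r_1$ so small that $Q\ge0$ for $|\eta|<r_1$. Put
$$\psi(s)=(\operatorname{Im}s)^{2p}+|s|^{N+1}/\varepsilon-\operatorname{Re}s^N,\qquad \Psi=Q+F^p+\tfrac1{10}|\eta s^N|+\psi(s).$$
Then $X_0=\{\Psi<0,\ |\eta|>r_0\}\subset\mathcal U$ is pseudoconvex. Its points in the ring satisfy
$$0<|s|<\varepsilon,\qquad|\operatorname{Im}s|<|s|^A,\qquad F<|s|^{2A}.\tag{5.4}$$
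So $W=X_0\cap\{|\eta|<r_1,\ \operatorname{Re}s>0\}$ is a union of components of $X_0\cap\{|\eta|<r_1\}$.

### 5.5. The inner piece

In this subsection, $C$ denotes various exponents that are **independent of $A$**. Multiplicative constants are absorbed into powers of $|t|$ by taking $\varepsilon$ small.

Let $S=\{0<\operatorname{Re}t<t_*,\ |\operatorname{Im}t|<(\operatorname{Re}t)^{C_1}\}$. Take $C_1$ large and $t_*$ small, both independent of $A$. For $|\eta|<1/4$ and $t\in S$, the equations
$$s=t,\qquad\lambda=t^k\theta,\qquad\xi=\phi_{\sigma(\lambda)}\gamma(t),\qquad e_2=0$$
define bounded holomorphic functions $x=\mathbf x(\eta,t)$ and $z=Z(\eta,t)$, by (5.1). After enlarging $C_1$, their derivatives of order at most three are $O(|t|^{-C})$. For real $t$ we have $Z_t(0,t)=h'(t)(t-i)+h(t)-c$. By Lemma 6(2), after enlarging $C_1$ again,
$$|Z_t(0,t)|\ge|t|^C\quad\text{on }S.\tag{5.5}$$

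With $y_1$ the first component of $y$, define
$$\Pi(\eta,t,y,w)=\Big(\eta,\ y,\ Z(\eta,t)+\frac{Z_t(\eta,t)-Z_t(0,t)}{\eta}\,(y_1-\eta t),\ w\Big).$$
This map is holomorphic across $\eta=0$. Since $y_1=\eta s$, its $z$-component is
$$z=Z(\eta,t)+\big(Z_t(\eta,t)-Z_t(0,t)\big)(s-t).\tag{5.6}$$
In particular, for $s$ near $t$,
$$z-Z(\eta,s)=-Z_t(0,t)(s-t)+O(|t|^{-C}|s-t|^2).\tag{5.7}$$

Let $E=(\omega-\gamma(s),e_1,e_2)\in\mathbb C^8$. For fixed $(\eta,s)$, the map $(\lambda,\xi,z)\mapsto E$ vanishes at the point given by $\mathbf x(\eta,s)$ and $Z(\eta,s)$. It has an explicit inverse: recover $\lambda$ from $e_1$, then $\xi=\phi_{\sigma(\lambda)}\omega$, then $z$ from $e_2$. By (5.1), both maps are bounded and holomorphic on balls of radius $|s|^C$. So their derivatives are $O(|s|^{-C})$ on smaller such balls.

Now substitute (5.6) for $z$, and regard $E$ as a function of $(\eta,t,x)$. It vanishes at $x=\mathbf x(\eta,t)$. Let $J(\eta,t)$ be its derivative in $x$ at that point. This matrix is holomorphic in $(\eta,t)$, including at $\eta=0$. By the preceding paragraph, (5.5) and (5.7), both $J$ and $J^{-1}$ are $O(|t|^{-C})$. Moreover,
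$$E=J\cdot(x-\mathbf x)+O(|t|^{-C}|x-\mathbf x|^2).\tag{5.8}$$

On $\{|\eta|<r_1\}\times S\times\mathbb C^8\times\mathbb C$ define the psh function
$$\Psi'=Q+\big(\kappa\,|t^mJ\cdot(y-\eta\mathbf x)|\big)^p+\kappa|t|^N+\psi(t),$$
and put $W'=\{\Psi'<0\}$. On $W'$ we have
$$|t|<\varepsilon,\qquad|\operatorname{Im}t|<|t|^A,\qquad|y-\eta\mathbf x|\le|t|^{2A-C}.\tag{5.9}$$
There the $t$-derivative of the $z$-component of $\Pi$ is $Z_t(0,t)+O(|t|^{2A-C})$, which is nonzero for large $A$. So $\Pi:W'\to\mathbb C^{11}$ is a Stein Riemann domain.

**Lemma 7.** *The constants can be chosen so that (G1) and (G2) hold.*

*Proof.* Take a point of $W$. By (5.4) we have $|e_1|\le|s|^{2A-C}$, so $|\lambda-s^k\theta|\le|s|^{2A-C}$. The inequality $g_2<|s|^{2A}$ then gives $\Delta<c_0\varpi$ if $A$ is large, so $\omega$ is defined. We have $|b_1|\asymp|s|^m|\eta|^2$, and $b_2/b_1$ is close to $i$. Hence
$$F_*:=g_1+|\eta^2s^m|(|e_1|+|e_2|)\asymp|s|^m|\eta|^2|E|.\tag{5.10}$$
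Once $\varepsilon$ is small, the constants in (5.10) are independent of $\kappa,r_0,\varepsilon$. It follows that $|E|\le|s|^{2A-C}$, and so
$$|x-\mathbf x(\eta,s)|+|z-Z(\eta,s)|\le|s|^{2A-C}.$$

As a function of $t$, the right side of (5.6) has value $Z(\eta,s)$ and derivative $Z_t(0,s)$ at $t=s$. By (5.5), it is injective on a disc $|t-s|<|s|^C$, and it takes the value $z$ at a point with $|t-s|\le|s|^{2A-C}$. For large $A$, this point satisfies
$$|t|<2\varepsilon,\qquad|\operatorname{Im}t|\lesssim|t|^A,\qquad|x-\mathbf x(\eta,t)|\le|t|^{3A/2}.\tag{5.11}$$
By (5.9), every point of $W'$ over the ring also satisfies (5.11). In particular, $\Pi$ is injective over the ring, and (5.10) holds at these points too.

We now compare $\Psi$ and $\Psi'$ at points of either kind. The $o(1)$ terms below tend uniformly to zero as $\varepsilon\to0$, with the other constants fixed. From (5.11) we obtain three estimates.

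- By (5.8), $|E|=(1+o(1))\,|J\cdot(x-\mathbf x)|$.
- We have $g_3=0$ and $\Delta\le|t|^{A-C}$. Since $\ell\ge2$, this gives $g_2=o(|t|^{2A})$. In both cases $F_*=O(|t|^{2A})$, so $F^p=F_*^p+o(|t|^N)$.
- We have $\psi(s)-\psi(t)=o(|t|^N)$. For the first term of $\psi$, the difference is $O(|t|^{A(2p-1)+3A/2})$.

Therefore
$$\Psi-\Psi'=F_*^p-\big((1+o(1))\,\kappa|t|^m|\eta||E|\big)^p+\big(\tfrac1{10}|\eta|-\kappa+o(1)\big)|t|^N .$$
Choose $\kappa\ll r_1$, then $r_0\ll\kappa$, and then $\varepsilon$ small. By (5.10), the right side is negative on the inner part and positive on the outer part. This gives (G1) and (G2). ∎

### 5.6. The domain

Choose a small $s_0<\varepsilon/2$ with $h(s_0)=c$. For $0<s\le s_0$ we have
$$\Psi\le\big(\tfrac1{10}+\tfrac s\varepsilon-1\big)s^N<0\quad\text{on }(C_s\cup T_s)\cap\mathcal U .$$
The part of $C_s$ in $\{|\eta|<r_1\}$ is the projection of
$$\alpha_s(\eta)=(\eta,\ s,\ \eta\mathbf x(\eta,s),\ 0).$$
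On this disc $\Psi'=(\kappa+s/\varepsilon-1)s^N<0$, so it is admissible.

Apply Proposition 2 to the compact set $\Gamma=C_{s_0}\cup T_{s_0}$. The set $K$ misses $\Gamma$, and it misses $X_0$ because $\Psi=0$ on $K$. So we may take $G$ disjoint from $K$. The set
$$H=\Gamma\cup\bigcup_{0<s\le s_0}(bC_s\cup bT_s)$$
is connected and lies in $G$, and $H\cup K$ is compact. Near $K$ define
$$\rho=\operatorname{Re}(\eta^Nw)-\tfrac14(\operatorname{Re}s)^N,\qquad q=q_0+|w|^2+\sum_j(\operatorname{Im}P_j)^2+(\operatorname{Im}s)^2+|s|^{2N}.$$
Then $q^{-1}(0)=K$, and on $K$ we have $\rho=0$ and $d\rho\ne0$. We check the two conditions of Lemma 3.

*Condition (1).* Near $K$ we have $|\eta|/10+|s|/\varepsilon\le1/3$. Since $N$ is even, both $|s|^N$ and $\operatorname{Re}s^N$ equal $(\operatorname{Re}s)^N+O((\operatorname{Im}s)^2)$. With (5.3), this gives
$$\Psi-Q\le-\tfrac23(\operatorname{Re}s)^N+O(q).$$
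Near $K$ we also have $\operatorname{Re}P_j\in[\frac13,2]$ and $\operatorname{Re}(P_j\eta^Nw)=\operatorname{Re}P_j\cdot\operatorname{Re}(\eta^Nw)+O(q)$. So $\rho+C_*q<0$ implies
$$Q<\tfrac12(\operatorname{Re}s)^N-\tfrac13C_*q+O(q).$$
For large $C_*$ we get $\Psi<0$. The point then lies in $X_0\cap\{|\eta|>r_1\}\subset G$.

*Condition (2).* On $bC_s\cup bT_s$ we have $\rho=-s^N/4$. The functions $P_j$ are real there, except on the circular arc of $\partial R$, where $P_j-1=O(|\theta|^{-2N})=O(s^{2kN})$. Hence $q=O(s^{2N})$, and $\rho/q\to-\infty$ as $s\to0$.

Lemma 3 gives a bounded domain $D$ with nonsingular real-analytic boundary such that $H\subset D\subset G$ and
$$\operatorname{dist}(bC_s\cup bT_s,\ \partial D)\gtrsim s^N\qquad(0<s\le s_0).\tag{5.12}$$
By (5.2), $0\in C_{s_0}\subset D$.

### 5.7. Counting the sheets

Fix $s'\in(0,s_0)$, and let $s$ range over $[s',s_0]$. The curves $C_s$ do not depend uniformly continuously on $s$ near $\lambda=0$, so we first lift the sets $T_s$.

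The set $T_s$ is a union of strips $\xi=\phi_\sigma(\xi_0)$, $|\operatorname{Im}\sigma|\le\pi\tau/4$, with $\xi_0\in M$. Their boundaries lie in $bT_s$. For fixed $\xi_0$, the strip depends continuously on $s$ in the supremum norm. A closed strip is conformally a closed disc minus two boundary points, so Lemma 1 applies. It lifts all these strips to $\widetilde D$, with $d\gtrsim s^N$ by (5.12).

The lift at the point $(s,\xi)$ is obtained by lifting the path from $(s_0,\xi)$ along which $\xi$ is constant. So these lifts form a continuous section over the compact set $\bigcup_{s'\le s\le s_0}T_s$. Extend this section to a neighbourhood. It agrees with the inclusion of $D$ near $T_{s_0}\cup\bigcup_s bT_s$.

Now restrict the curves $C_s$ to $R\cap\{|\lambda|>r\}$, where $r$ is very small in terms of $s'$. Lift the new boundary arc $\{|\lambda|=r\}$ by the section just constructed. Lift the rest of the boundary, and the curve $C_{s_0}$, by the inclusion of $D$. For small $r$ these lifts agree where they meet, and they satisfy $d\gtrsim s^N$ with a constant independent of $s'$. By Lemma 1, the truncated curves lift to $\widetilde D$ with the same bound.

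Thus, for every $s\in(0,s_0]$, the disc $\Pi\alpha_s$ lifts to $\widetilde D$. Its centre $a_s$ lies over the point (5.2) and satisfies $d(a_s)\gtrsim s^N$. By Proposition 2, the points $a_s$ are pairwise distinct. Lemma 6(1) now gives
$$\sum_{a\in\pi^{-1}(0)}d(a)^{1/N}\ \gtrsim\sum_{\substack{0<s\le s_0\\ h(s)=c}}s\ \gtrsim\sum_{\nu\text{ large}}\frac1{s_\nu}\cdot s_\nu=\infty .$$
Lemma 4 proves Theorem B for $n=11$.

For $n>11$, multiply $X_0$, $W$, $W'$ by $\mathbb C^{n-11}$, and add the squared norm of the new variables to $q$. The proof is unchanged. ∎
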